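\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\loday}{\Lambda}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\otau}{\overline{\tau}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\gl}{gl}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{A Short Proof that the Rognes Class Detects $v_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_{T^n}H\mathbb{F}_p$ be the $n$-fold iterated topological
Hochschild homology of $\mathbb{F}_p$. Veen proved, for $n\leq p$ when
$p\geq5$ and for $n\leq 2$ when $p=3$, that $v_{n-1}$ is non-zero in the
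connective Morava $K$-theory of $(\Lambda_{T^n}H\mathbb{F}_p)^{hT^n}$, and that
it is detected by the Rognes class. We give a short proof which works for all
$n$ and $p$. Simplifying a construction of Zha, we map
$\Lambda_{T^n}H\mathbb{F}_p$ equivariantly to a ring spectrum whose homotopy is
a polynomial algebra on even generators. If the Rognes class were zero, a
polynomial of degree $p^{n-1}$ would have $p^n$ roots in this algebra.
\end{abstract}

\section{Introduction}

Commutative ring spectra can be tensored with spaces, and tensoring with the
circle gives topological Hochschild homology, see \cite{MSV97}. Following
\cite{BCD10} we write $\loday_XR$ for the tensor of $R$ with a space $X$. Fix a
prime $p$ and let $H=H\Fp$. B\"okstedt showed in \cite{Bok86} that
$\pi_*(\loday_{S^1}H)$ is a polynomial algebra on a class $\mu$ of degree $2$.
In \cite{Vee18} Veen calculated $\pi_*(\loday_XH)$ for spheres and tori in a
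range of dimensions. The restriction on the dimension was removed for spheres in
\cite{DLR18}, and for tori at odd primes in \cite{Zha26b}. A multiplicative
splitting of $\loday_{T^2}H$ is given in \cite{Sta26}.

The torus $T^n$ acts on $\loday_{T^n}H$, and chromatic redshift suggests that
the homotopy fixed points of this action should see $v_{n-1}$, see
\cite{CDD11}. Let $k(m)$ be the $m$-th connective Morava $K$-theory, where
$k(0)=H\mathbb{Z}_{(p)}$ and $v_0=p$. Let $\mu_i\in\pi_2(\loday_{T^n}H)$ be the
class $\mu$ of the $i$-th circle. The \emph{Rognes element} is the element
$$t_1\mu_1^{p^{n-1}}+\ldots+t_n\mu_n^{p^{n-1}}$$
of the homotopy fixed point spectral sequence. It defines a class, the
\emph{Rognes class}, in the $k(n-1)$-homology of the approximation to the
homotopy fixed points given by the $2$-skeleton $E_2T^n$ of $ET^n$. Our goal is
the following statement, which is Theorem~\ref{thm:periodic} below.

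\begin{thm}\label{thm:intro}
Given any prime $p$ and any $n\geq1$, the image of $v_{n-1}$ under the unit
$$k(n-1)_*\longrightarrow k(n-1)_*\big((\loday_{T^n}H)^{hT^n}\big)$$
is non-zero. More precisely, its restriction to
$k(n-1)_*\big(F(E_2T^n_+,\loday_{T^n}H)^{T^n}\big)$ is a unit multiple of the
Rognes class, and the Rognes class is non-zero.
\end{thm}

For $n\leq p$ when $p\geq5$, and $n\leq2$ when $p=3$, this is the main theorem
of \cite{Vee18}, see Theorem~1.3 and Section~7 there. Veen deduces it from his
calculation of the ring $\pi_*(\loday_{T^n}H)$ and its circle operators, which
takes up most of that paper. We neither use nor reprove this calculation. It is
replaced by Theorem~\ref{thm:target}:

\begin{thm}\label{thm:intro_target}
There is a $T^n$-equivariant map of commutative ring spectra
$\loday_{T^n}H\to Y_n$ such that $\pi_*Y_n$ is a polynomial $\Fp$-algebra on
generators of positive even degree, with $\mu_1,\ldots,\mu_n$ among the
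generators.
\end{thm}

The circle operators vanish on $\pi_*Y_n$ by parity. A differential hitting the
Rognes element would therefore make $\mu_1,\ldots,\mu_n$ roots of one additive
polynomial of degree $p^{n-1}$. Their $p^n$ linear combinations would be roots
as well, and that is too many.

The closest earlier work is \cite{Zha26a}, where Zha proves that
$(\loday_{T^n}H)^{hT^n}$ has chromatic height $n-1$ for all $n$ and $p$. This
implies the first sentence of Theorem~\ref{thm:intro}. The idea behind the
construction of $Y_n$ is due to Zha, who builds on \cite{HW22} and \cite{HRW}.
One adds a circle at a time, and works relative to a group ring of Wilson spaces
on which the previous circles act trivially. Zha applies this to
$H\mathbb{Z}_{(p)}$ over $MU$. That proof uses the cyclotomic Frobenius to pass
from $\Fp$ to $\mathbb{Z}_{(p)}$, and the calculations relative to $MU$ in
\cite{HW22}. It carries presentations by regular sequences through the
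induction, and ends by showing that $p,v_1,\ldots,v_{n-1}$ is a regular sequence
in the homotopy fixed points.

We apply the construction directly to $H$, over the sphere spectrum, and none of
these steps are needed. There are two reasons. First, after dividing by the new
B\"okstedt class the calculation becomes $H$-linear, and parity alone then shows
that this class is a free variable. This device is familiar from \cite{BMS19}.
Second, Wilson's theorem, applied two deloopings further up, shows that each
stage is again polynomial. So there are no relations to keep track of, and we
can finish by counting roots. Apart from standard facts, the proof depends on
three classical theorems, due to B\"okstedt, Wilson and Borel. The comparison of
cofiber sequences in Section~\ref{sec:periodic}, and the idea of playing $n$
circles against the $n-1$ classes $\otau_0,\ldots,\otau_{n-2}$, come from
\cite{Vee18}.

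\section*{Organization}
Section~\ref{sec:loday} fixes notation and states the three classical theorems.
Theorem~\ref{thm:intro_target} is proved in Section~\ref{sec:calc}, and
Theorem~\ref{thm:intro} in Section~\ref{sec:periodic}.

Section~\ref{sec:powers} is a supplement which is not needed for these results.
It shows that $Y_n$ also detects all powers of $v_{n-1}$, and so recovers the
lower bound in Zha's theorem.

\section{The Loday Functor}\label{sec:loday}

We work in the $\infty$-category of spectra, and a commutative ring spectrum is
an $E_\infty$-ring. An action of a group $G$ is a functor out of $BG$, which is
all the structure that homotopy fixed points depend on. We write $P$, $E$ and
$\Gamma$ for polynomial, exterior and divided power algebras over $\Fp$, and
$H_*$ for homology with $\Fp$ coefficients. Homotopy classes and their Hurewicz
images have the same names.

\begin{defn}
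Given a map $S\to R$ of commutative ring spectra and a space $X$, let
$\loday^S_XR$ be the colimit of the constant $X$-shaped diagram with value $R$
in commutative $S$-algebras. We omit $S$ when it is the sphere spectrum.
\end{defn}

A base point in $X$ makes $\loday_X^SR$ an $R$-algebra. Since colimits commute
with colimits, $\loday_X$ preserves smash products, and there are natural
equivalences
\begin{equation}\label{eq:formal}
\loday_{X\times X'}R\simeq\loday_{X'}\loday_XR,\qquad
\loday^S_XR\simeq\loday_XR\wedge_{\loday_XS}S,\qquad
\loday^S_{S^1}R\simeq R\wedge_{R\wedge_SR}R.
\end{equation}

Given a spectrum $Z$ with a $T^n$-action, the action of the $i$-th circle and
the stable splitting $S^1_+\simeq S^0\vee S^1$ give a map
$\sigma_i\colon\Sigma Z\to Z$. If $T^n$ acts through ring maps, then $\sigma_i$
is a derivation of $H_*Z$, because the fundamental class of the circle is
primitive.

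Let $A_*=H_*H$ be the dual Steenrod algebra, with Milnor's generators $\xi_j$
and $\tau_j$ of degrees $2p^j-2$ and $2p^j-1$, and their conjugates $\oxi_j$ and
$\otau_j$, see \cite{Mil58}. When $p=2$ we put $\xi_j=\zeta_j^2$ and
$\tau_j=\zeta_{j+1}$, where $\zeta_j$ is Milnor's generator of degree $2^j-1$.
Published accounts of the next theorem are in Section~5 of \cite{HM97} and
Section~5 of \cite{AR05}.

\begin{thm}[B\"okstedt]\label{thm:bokstedt}
We have $\pi_*(\loday_{S^1}H)=P(\mu)$ with $|\mu|=2$. The generator can be
chosen so that $\sigma\otau_j=\mu^{p^j}$ and $\sigma\oxi_j=0$ in
$H_*(\loday_{S^1}H)$ for all $j$.
\end{thm}

The inclusion of the $i$-th circle in $T^n$ is pointed and equivariant for that
circle, so
\begin{equation}\label{eq:sigma_tau}
\sigma_i\otau_j=\mu_i^{p^j}\quad\text{in }H_*(\loday_{T^n}H).
\end{equation}
In particular, $T^n$ does not act through $H$-algebra maps.

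Given a connective spectrum $M$, put $\Sph[M]=\Sigma^\infty_+\Omega^\infty M$
and $H[M]=H\wedge\Sph[M]$. The functor $\Sph[-]$ from connective spectra to
commutative ring spectra is left adjoint to the spectrum of units $\gl_1$, see
\cite{ABGHR14}. It thus preserves pushouts, so that
$H\wedge_{H[M]}H\simeq H[\Sigma M]$.

\begin{defn}
A commutative $H$-algebra $Y$ is \emph{polynomial} if $\pi_*Y$ is a polynomial
$\Fp$-algebra on generators of positive even degree, with finitely many in each
degree. A \emph{Wilson wedge} is a wedge of spectra $\Sigma^{2d}MU$ with
$d\geq1$, in which each $d$ occurs finitely many times.
\end{defn}

\begin{thm}[Wilson]\label{thm:wilson}
If $M$ is a Wilson wedge, then $H[M]$ is polynomial, and $\pi_*H[\Sigma M]$ is
an exterior algebra on generators of odd degree.
\end{thm}

For one wedge summand this is the calculation of the homology of the spaces in
the $\Omega$-spectrum of $MU$, see \cite{Wil73} or \cite{RW77}. The general case
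follows from the K\"unneth isomorphism.

\begin{thm}[Borel]\label{thm:borel}
A connected commutative graded $\Fp$-Hopf algebra of finite type is, as an
algebra, a tensor product of algebras on one generator. In particular, if it is
an integral domain then it is a polynomial algebra.
\end{thm}

See Theorem~7.11 in \cite{MM65}.

\section{Calculating the Homotopy Groups of
\texorpdfstring{$\loday^S_{S^1}Y$}{the Relative Loday Functor}}\label{sec:calc}

We will show how to pass from a polynomial $H$-algebra with a $T^n$-action to
one with a $T^{n+1}$-action. The first step is to choose the base ring $S$. The
argument is that of Proposition~3.1.3 in \cite{HRW} and Lemma~3.1 in
\cite{Zha26a}.

\begin{lemma}\label{lemma:base}
Let $Y$ be a polynomial $H$-algebra, with an action of $T^n$ on its underlying
commutative ring spectrum. There are a Wilson wedge $M$ and a map
$\Sph[M]\to Y^{hT^n}$ of commutative ring spectra, such that the induced
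$H$-algebra map $H[M]\to Y$ is surjective on homotopy groups.
\end{lemma}

\begin{proof}
Put $R=Y^{hT^n}$. The homotopy fixed point spectral sequence has $E^2$-term
$\pi_*(Y)[t_1,\ldots,t_n]$ with $|t_i|=-2$, so it collapses by parity. Hence
$\pi_*R$ is concentrated in even degrees and surjects onto $\pi_*Y$.

Lift each polynomial generator of $\pi_*Y$ to a class $y$ in
$\pi_{2d}R\cong\pi_{2d}\gl_1R$. The spectrum $MU$ has only even cells, and
$\gl_1R$ has no odd homotopy, so $y$ extends to a map
$\Sigma^{2d}MU\to\gl_1R$. Let $M\to\gl_1R$ be the sum of these maps, and take
its adjoint $\Sph[M]\to R$. On the bottom sphere of the summand belonging to
$y$, the map $\Omega^\infty M\to\Omega^\infty R$ is $1+y$. So every $y$ is in
the image of $\pi_*\Sph[M]$.
\end{proof}

The algebras below are connective with $\pi_0=\Fp$, so they are augmented over
$H$ by truncation. For a diagram $A\leftarrow Q\to A'$ of such commutative
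$H$-algebras we use the natural, multiplicative bar spectral sequence
$$\tor^{\pi_*Q}(\pi_*A,\pi_*A')\Rightarrow\pi_*(A\wedge_QA').$$

\begin{lemma}\label{lemma:fiber}
Let $Y$ be a polynomial $H$-algebra, $M$ a Wilson wedge, and $H[M]\to Y$ a map
of commutative $H$-algebras which is surjective on homotopy groups. Put
$C=H\wedge_{H[M]}Y$. Then $D=H\wedge_CH$ is polynomial.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:wilson} the ring $\pi_*H[M]$ is polynomial. Lifts $y_a$ of
the generators of $\pi_*Y$ are linearly independent modulo decomposables, so
they can be completed by classes $x_b$ to a set of polynomial generators of
$\pi_*H[M]$. After subtracting polynomials in the $y_a$, we may assume that
every $x_b$ maps to zero in $\pi_*Y$.

The augmentation $Y\to H$ induces a map $C\to H[\Sigma M]$. On the $E^2$-terms
of the bar spectral sequences it is the inclusion
$$E(\sigma x_b)\subseteq E(\sigma x_b,\sigma y_a),$$
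where $\sigma x$ is the class of $[x]$ in $\tor_1$. The generators lie in
filtration $1$, so both spectral sequences collapse, and
$\pi_*C\to\pi_*H[\Sigma M]$ is injective. Classes of odd degree in the target
square to zero by Theorem~\ref{thm:wilson}. There are thus no multiplicative
extensions, and the displayed inclusion is also the map of homotopy rings.

Applying $H\wedge_{(-)}H$ gives a map $D\to H[\Sigma^2M]$, which on $E^2$-terms
is the inclusion
$$\Gamma(\sigma^2x_b)\subseteq\Gamma(\sigma^2x_b,\sigma^2y_a).$$
Both sides lie in even total degrees, so again the spectral sequences collapse,
and $\pi_*D$ is a subring of $\pi_*H[\Sigma^2M]$. But $\Sigma^2M$ is a Wilson
wedge. By Theorem~\ref{thm:wilson}, $\pi_*D$ is therefore an integral domain of
finite type, concentrated in even degrees.

Finally, $D$ is the suspension of $C$ in augmented commutative $H$-algebras, so
the pinch map $D\to D\wedge_HD$ makes $\pi_*D$ a connected Hopf algebra. Now
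apply Theorem~\ref{thm:borel}.
\end{proof}

\begin{prop}\label{prop:step}
In the situation of Lemma~\ref{lemma:fiber}, put $S=\Sph[M]$ and
$Y'=\loday^S_{S^1}Y$. Then $Y'$ is polynomial, and there is an isomorphism of
$\pi_*Y$-algebras
$$\pi_*Y'\cong\pi_*Y\otimes P(\mu)\otimes\pi_*D,$$
where $\mu$ is the image of B\"okstedt's class under
$\loday_{S^1}H\to\loday_{S^1}Y\to Y'$.
\end{prop}

\begin{proof}
The spectrum $Y'$ is an algebra over $B=Y\wedge_H\loday_{S^1}H$, and
$\pi_*B=\pi_*Y\otimes P(\mu)$. We base change along $B\to Y\to H$, where the
first map collapses the circle. By \eqref{eq:formal},
$$Y\wedge_BY'\simeq H\wedge_{\loday_{S^1}H}Y'
\simeq\loday_{S^1}Y\wedge_{\loday_{S^1}(H\wedge S)}(H\wedge S)
\simeq\loday^{H[M]}_{S^1}Y
\simeq Y\wedge_{Y\wedge_{H[M]}Y}Y.$$
The last term is a pushout of commutative $Y$-algebras, and applying
$H\wedge_Y(-)$ to it gives
$$H\wedge_BY'\simeq H\wedge_CH=D.$$

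Since $B$ is connective and $\pi_0B=\Fp$, the connective $B$-module $Y'$ has a
minimal cell structure, with one cell for each element in a basis of $\pi_*D$.
These cells are even by Lemma~\ref{lemma:fiber}. As $\pi_*B$ is also even,
induction on the skeleta shows that all attaching maps are null. So $\pi_*Y'$ is
free over $\pi_*B$, and $\Fp\otimes_{\pi_*B}\pi_*Y'\cong\pi_*D$ as rings.

Lifting the polynomial generators of $\pi_*D$ gives a $\pi_*B$-algebra map
$\pi_*B\otimes\pi_*D\to\pi_*Y'$. This is a map between free, non-negatively
graded $\pi_*B$-modules which is an isomorphism modulo the augmentation ideal.
Hence it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:target}
Given $n\geq0$, there is a $T^n$-equivariant map $\loday_{T^n}H\to Y_n$ of
commutative ring spectra such that $Y_n$, viewed as an $H$-algebra through the
base point of $T^n$, is polynomial, with the images of $\mu_1,\ldots,\mu_n$
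among the polynomial generators.
\end{thm}

\begin{proof}
Let $Y_0=H$. Given $Y_n$, choose $S=\Sph[M]\to Y_n^{hT^n}$ as in
Lemma~\ref{lemma:base}. This map makes the action of $T^n$ on $Y_n$ an action
through $S$-algebra maps. Hence $T^{n+1}=T^n\times S^1$ acts on
$Y_{n+1}=\loday^S_{S^1}Y_n$, and the composite
$$\loday_{T^{n+1}}H\simeq\loday_{S^1}\loday_{T^n}H\longrightarrow
\loday_{S^1}Y_n\longrightarrow Y_{n+1}$$
is equivariant. It extends the map $\loday_{T^n}H\to Y_n$, and sends $\mu_{n+1}$
to the class $\mu$ in Proposition~\ref{prop:step}. That proposition completes
the induction.
\end{proof}

\section{Periodic Elements}\label{sec:periodic}

Fix $n\geq1$, and put
$$m=n-1,\qquad k=k(m),\qquad X=\loday_{T^n}H,\qquad Y=Y_n.$$
There is a cofiber sequence
\begin{equation}\label{eq:morava}
\Sigma^{2p^m-2}k\xrightarrow{\ v_m\ }k\longrightarrow H,
\end{equation}
and the second map identifies $H^*k$ with the quotient of the Steenrod algebra
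by the left ideal generated by the Milnor primitive $Q_m$, see \cite{JW75}. In
particular $k_*H\to H_*H$ is injective. Since $X$ is an $H$-module, it is a
wedge of suspensions of $H$. So $k_*X\to H_*X$ is injective too, and $v_m$ acts
as zero on $k_*X$.

Let $E_2T^n\subseteq ET^n$ be the preimage of the $2$-skeleton
$S^2\vee\ldots\vee S^2$ of $BT^n=(\mathbb{C}P^\infty)^n$, and write
$X^{(2)}=F(E_2T^n_+,X)^{T^n}$. The $i$-th equivariant $2$-cell is attached along
the $i$-th circle, so there is a cofiber sequence
\begin{equation}\label{eq:two_columns}
\bigvee_{i=1}^n\Sigma^{-2}X\xrightarrow{\ \delta\ }X^{(2)}\longrightarrow X
\xrightarrow{\ d^2\ }\bigvee_{i=1}^n\Sigma^{-1}X,
\qquad d^2(z)=\sum_{i=1}^nt_i\,\sigma_i(z).
\end{equation}
Here $t_i$ labels the $i$-th wedge summand. The associated long exact sequence
consists of the first two columns of the homotopy fixed point spectral sequence,
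compare Lemma~1.4.2 in \cite{Hes96}.

\begin{defn}
Given $j\geq0$, let $\theta_j=t_1\mu_1^{p^j}+\ldots+t_n\mu_n^{p^j}$. The Rognes
element is $\theta_m$, and the Rognes class is
$\delta(\theta_m)\in k_{2p^m-2}(X^{(2)})$.
\end{defn}

\begin{prop}\label{prop:not_hit}
No $z\in k_{2p^m-1}X$ satisfies $d^2(z)=\theta_m$. Hence the Rognes class is
non-zero.
\end{prop}

\begin{proof}
Assume there is such a $z$, and let $w$ be its image in
$H_*Y\cong A_*\otimes\pi_*Y$. Then $\sigma_i(w)=\mu_i^{p^m}$ for every $i$.
Expand $w$ in the basis of $A_*$ given by monomials in the conjugate generators,
and let $c_j\in\pi_*Y$ be the coefficient of $\otau_j$.

For degree reasons $c_j=0$ when $j>m$. The truncation $Y\to H$ sends $w$ to
$c_m\otau_m$ plus decomposables. This element of $A_*$ comes from $k_*H$, so it
pairs to zero with $Q_m$. Since $Q_m$ pairs to zero with decomposables and to
$\pm1$ with $\otau_m$, we also have $c_m=0$.

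Let $\epsilon\colon A_*\otimes\pi_*Y\to\pi_*Y$ be induced by the augmentation of
$A_*$. The derivation $\sigma_i$ vanishes on $\pi_*Y$ by parity, so
$\epsilon\sigma_i$ is $\pi_*Y$-linear. It vanishes on the decomposables of $A_*$
by the Leibniz rule, and on the classes $\oxi_j$ by parity. By
\eqref{eq:sigma_tau} we get
$$\mu_i^{p^m}=\epsilon\sigma_i(w)=\sum_{j<m}c_j\,\mu_i^{p^j}
\qquad\text{for }1\leq i\leq n.$$
So every $\mu_i$ is a root of $f(x)=x^{p^m}-\sum_{j<m}c_jx^{p^j}$. As $f$ is
additive, every $\Fp$-linear combination of $\mu_1,\ldots,\mu_n$ is a root. By
Theorem~\ref{thm:target} these are $p^n$ distinct elements of the integral
domain $\pi_*Y$. This is impossible, since $f$ is monic of degree $p^{n-1}$.
\end{proof}

\begin{thm}\label{thm:periodic}
The image of $v_m$ under the unit $k_*\to k_*(X^{hT^n})$ restricts to a unit
multiple of the Rognes class in $k_*(X^{(2)})$. In particular it is non-zero.
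\end{thm}

\begin{proof}
In mod $p$ homology $\theta_m=d^2(\otau_m)$ by \eqref{eq:sigma_tau}, so the
Rognes class maps to zero in $H_*(X^{(2)})$. By \eqref{eq:morava} we can write
$\delta(\theta_m)=v_m\cdot a$ for some $a\in k_0(X^{(2)})$.

The group $k_0X\cong\Fp$ is generated by $1$, so by \eqref{eq:two_columns} there
is an integer $c$ such that $a-c\cdot1$ is in the image of $\delta$. So is
$p\cdot1$. This image is annihilated by $v_m$, because $k_*X$ is. Hence
$$\delta(\theta_m)=c\,(v_m\cdot1)\qquad\text{and}\qquad p\,(v_m\cdot1)=0.$$
By Proposition~\ref{prop:not_hit} the class $\delta(\theta_m)$ is non-zero. So
$v_m\cdot1$ is non-zero, and $c$ is prime to $p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{Spectral Sequence Argument for Higher Powers}\label{sec:powers}

The non-vanishing of the higher powers of $v_{n-1}$ was left open in
\cite{Vee18} and proved in \cite{Zha26a}. We show that they are detected by the
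powers of the Rognes element. The notation is that of
Section~\ref{sec:periodic}.

\begin{thm}
Every power of $v_m$ has non-zero image in $k_*(X^{hT^n})$.
\end{thm}

\begin{proof}
We use the map $k\wedge X^{hT^n}\to(k\wedge Y)^{hT^n}$ and the multiplicative
spectral sequence
$$E^2=k_*(Y)[t_1,\ldots,t_n]\Rightarrow\pi_*\big((k\wedge Y)^{hT^n}\big).$$
By Theorem~\ref{thm:periodic}, $v_m$ is represented by a unit multiple of
$\theta_m$. It is thus enough to show that $\theta_m$ is not nilpotent in any
$E^r$.

The ring $L=\pi_*(Y)[t_1,\ldots,t_n]$ consists of infinite cycles, since it
comes from the collapsing spectral sequence for $Y^{hT^n}$. We can therefore
localize all pages at elements of $L$. We invert $\theta_m$ and the determinant
$\Delta=\det(\mu_i^{p^j})_{1\leq i\leq n,\,0\leq j\leq m}$, which is non-zero
because the $\mu_i$ are algebraically independent. Then $L$ becomes
$$L'=\pi_*(Y)[\Delta^{-1}][\theta_0,\ldots,\theta_{m-1},\theta_m^{\pm1}].$$

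The subring $k_*H\subseteq A_*$ is the conjugate of $H_*k$. It is free over
$P(\xi_1,\xi_2,\ldots)$ on the square free monomials in the $\tau_j$ with
$j\neq m$. Milnor's conjugation formula
$\tau_j=-\sum_{l=0}^j\xi_{j-l}^{p^l}\otau_l$, where $\xi_0=1$, together with
Theorem~\ref{thm:bokstedt} gives
$$d^2(\xi_j)=0,\qquad d^2(\tau_j)=-f_j,\qquad\text{where }
f_j=\sum_{l=0}^j\xi_{j-l}^{p^l}\theta_l.$$
So the localized $E^2$-term is the Koszul complex of the sequence
$(f_j)_{j\neq m}$ over $L'[\xi_1,\xi_2,\ldots]$.

The elements $f_0,\ldots,f_{m-1}$ form a regular sequence which generates the
ideal $(\theta_0,\ldots,\theta_{m-1})$. Modulo this ideal, each $f_j$ with $j>m$
is the sum of $\theta_m\xi_{j-m}^{p^m}$ and a polynomial in
$\xi_1,\ldots,\xi_{j-m-1}$. Up to a unit it is thus monic in a new variable.
Hence the whole sequence is regular, with non-zero quotient. The localized
$E^3$-term is this quotient, and it lies in even total degrees, so there are no
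further differentials. Every localized page is therefore non-zero, and
$\theta_m$ is not nilpotent in any $E^r$.
\end{proof}

\end{document}
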